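\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\Oo{\mathcal{O}}
\def\D{\mathcal{D}}
\def\Ll{\mathcal{L}}
\def\B{\mathfrak{B}}
\def\K{\mathbb{K}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\title{On Subshifts whose $C^*$-algebras are Cuntz-Krieger Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition on an arbitrary subshift $\Lambda$ for $\Oo_\Lambda$ to be a Cuntz-Krieger algebra. The isomorphism can be chosen to preserve diagonals exactly when $\Lambda$ is sofic, and $\Oo_A$ is the algebra of a non-sofic shift exactly when the spectral radius of $A$ exceeds $1$.
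\end{abstract}

\section{Introduction}
Matsumoto \cite{m1} attached a $C^*$-algebra $\Oo_\Lambda$ to every subshift $\Lambda$, and Carlsen \cite{c1} identified it, for sofic $\Lambda$, with the Cuntz-Krieger algebra of the left Krieger cover graph. This raises the question of which subshifts give Cuntz-Krieger algebras, and in particular whether only the sofic ones do. We answer it as follows, with no assumption of irreducibility, simplicity or real rank zero.
\begin{itemize}
\item $\Oo_\Lambda$ is a Cuntz-Krieger algebra if and only if it has finitely many gauge-invariant ideals and, for each of them, $K_0$ and $K_1$ are finitely generated and of the same rank. Theorem \ref{main} states this condition in terms of the dynamics.
\item If $A$ has spectral radius $1$, then $\Oo_\Lambda\cong\Oo_A$ forces $\Lambda$ to be sofic. For every other $A$ there are continuum many non-sofic shifts with $\Oo_\Lambda\cong\Oo_A$, even gauge-equivariantly (Theorem \ref{dich}).
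\item $\Lambda$ is sofic if and only if $\Oo_\Lambda$ is stably isomorphic to some graph algebra in a diagonal-preserving way (Theorem \ref{diag}).
\end{itemize}

The closest earlier result is Bentmann's characterization of the purely infinite Cuntz-Krieger algebras \cite{be}, from which the first statement follows when $\Oo_\Lambda$ is purely infinite. It does not apply when there is a subquotient stably isomorphic to $C(\T)$, as there is already for the even shift. The cover which replaces the Krieger cover for general subshifts is studied by Brix and Carlsen \cite{bc}, and an invariance result for soficity within the class of normal subshifts appears in \cite{m3}.

We obtain the isomorphism by adding one component to a graph at a time. This induction is Bentmann's, but we carry it out with the absorption theorem of Elliott and Kucerovsky in place of Kirchberg's ideal-related classification. The dynamics then supplies pure infiniteness of the simple subquotients, and absorption and positivity of an index at the others. The non-sofic shifts come from inserting one explicit example into an arbitrary graph.

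\section{Preliminaries and notation}
Let $\Lambda$ be a nonempty two-sided subshift over a finite alphabet, and let $X_\Lambda$ be the corresponding one-sided shift, with shift map $\sigma$. By $\Oo_\Lambda$ we mean the version of Matsumoto's algebra which has the properties used in \cite{c1}; see \cite{cm,c2}. It is generated by the operators $S_a$ on $\ell^2(X_\Lambda\times\Z)$ which send $\delta_{(x,n)}$ to $\delta_{(ax,n+1)}$ if $ax\in X_\Lambda$ and to $0$ otherwise \cite{de}. An element has \emph{degree} $n$ if the gauge automorphism of $t\in\T$ multiplies it by $t^n$, and \emph{equivariant} refers to the gauge actions.

The \emph{past} of $x\in X_\Lambda$ is the set of words $\Pi(x)=\{\mu\mid \mu x\in X_\Lambda\}$. Let $\Omega_\Lambda$ be the closure of the set of pasts in the compact space of all sets of words. It is finite exactly when $\Lambda$ is sofic. If a letter $a$ belongs to $\omega\in\Omega_\Lambda$, put $a\omega=\{\mu\mid\mu a\in\omega\}$. For $f\in C(\Omega_\Lambda)$ let $\lambda_af(\omega)$ be $f(a\omega)$ if $a\in\omega$ and $0$ otherwise, and let $\lambda=\sum_a\lambda_a$.

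The \emph{cover} $Y$ of $\Lambda$ is the compact space of sequences
\[y=(\omega_0,x_1,\omega_1,x_2,\ldots),\qquad \omega_i\in\Omega_\Lambda,\quad \omega_{i-1}=x_i\omega_i .\]
We call $x_1x_2\cdots$ the \emph{label} of $y$ and write $\omega(y)=\omega_0$. Deleting the first two entries is a surjective local homeomorphism $T$ of $Y$, with local inverses $y\mapsto ay$, and $\mu y$ is defined if and only if $\mu\in\omega(y)$. The points $\iota(x)=(\Pi(x),x_1,\Pi(\sigma x),\ldots)$ are dense in $Y$. The algebra $\Oo_\Lambda$ is the $C^*$-algebra of the Deaconu-Renault groupoid of $T$, its diagonal $\D_\Lambda$ is $C(Y)$, and $S_a$ implements $y\mapsto ay$ \cite{bc}.

The \emph{orbit} of $y$ is $\bigcup_{m,n\ge0}T^{-m}T^ny$, and a set is \emph{invariant} if it is a union of orbits. For a locally closed invariant set $W$, let $\Oo(W)$ be the $C^*$-algebra of the groupoid restricted to $W$, and define $T_*$ on $C_c(W,\Z)$ by
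\[T_*f(y)=\sum_{Ty'=y}f(y').\]
We call $W$ a \emph{layer} if it is nonempty and each of its orbits is dense in it. The next proposition collects known facts.

\begin{proposition}[\cite{c2,m2} for a), b); \cite{ka,bcs} for c)--e)]\label{facts}\mbox{}
\begin{itemize}
\item[a)] Let $\psi:C(\Omega_\Lambda)\to Q$ be a unital $*$-homomorphism, and let $t_a\in Q$ satisfy $\sum_at_at_a^*=1$ and $t_a^*\psi(f)t_b=\delta_{ab}\psi(\lambda_af)$. Then $S_a\mapsto t_a$ extends to a $*$-homomorphism $\Oo_\Lambda\to Q$.
\item[b)] The fixed point algebra of the gauge action is AF. Its ordered $K_0$-group is $\varinjlim(C(\Omega_\Lambda,\Z),\lambda)$, where $[S_\mu S_\mu^*]$ is the indicator function of $\{\omega\mid\mu\in\omega\}$ at stage $|\mu|$.
\item[c)] The gauge-invariant ideals of $\Oo_\Lambda$ are the $\Oo(V)$ with $V$ open and invariant, and $\Oo(V)/\Oo(V')=\Oo(V\setminus V')$ for $V'\subseteq V$.
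\item[d)] $\Oo(W)$ is nuclear and satisfies the UCT. Its $K_0$-group is the cokernel of $1-T_*$ on $C_c(W,\Z)$, via the inclusion of $C_0(W)$, and its $K_1$-group is the kernel.
\item[e)] If a layer $W$ contains a point which is not eventually periodic, then $\Oo(W)$ is simple. If moreover every nonzero projection of $C_0(W)$ is infinite in $\Oo(W)$, then $\Oo(W)$ is purely infinite.
\end{itemize}
\end{proposition}

Homotopic projections are equivalent, so by c) the ideals of $\Oo_\Lambda\otimes\K$ which are generated by projections are exactly the $\Oo(V)\otimes\K$. We call a layer \emph{periodic} if it is the orbit of a periodic point.

\begin{lemma}\label{layer}
A periodic layer $W$ is discrete, and $\Oo(W)$ is stably isomorphic to $C(\T)$. Every other layer contains a point which is not eventually periodic.
\end{lemma}

\begin{proof}
Suppose that all points of a layer $W$ are eventually periodic. By Baire's theorem and openness of $T$, some $T^k$ with $k\ge1$ is the identity on a nonempty open subset of $W$. This subset is finite, because an orbit is dense and contains only finitely many periodic points. So $W$ has an isolated periodic point, which lies in every orbit of $W$. Thus $W$ is a single discrete orbit with isotropy $\Z$.
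\end{proof}

A \emph{Cuntz-Krieger algebra} is the universal algebra $\Oo_A$ of a $\{0,1\}$-matrix $A$ without zero rows or columns. Up to equivariant isomorphism these are the algebras $C^*(E)$ of \emph{essential} graphs, that is, finite graphs without sinks or sources. Our convention is $s_e^*s_e=p_{r(e)}$, and $Z(\mu)$ is the cylinder set of a path $\mu$. We use freely the gauge-invariant uniqueness theorem, the ideal structure and the $K$-theory of graph algebras \cite{ra}. In particular $\Oo_A\otimes\K$ has finitely many ideals generated by projections, and the nonzero ones are stably isomorphic to Cuntz-Krieger algebras. For essential $E$, every projection in $C^*(E)\otimes\K$ is equivalent to a finite direct sum of vertex projections \cite{amp}. We write $p\precsim q$ if $p$ is equivalent to a subprojection of $q$.

Let $J$ be a separable stable $C^*$-algebra and $Q$ a unital separable nuclear one. We call a Busby map $\tau:Q\to M(J)/J$ \emph{large} if the equation $c^*xc=1$ has a solution $c$ for $x=1-\tau(1)$ and for every $x=\tau(a)$ with $a\ge0$ nonzero.

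\begin{lemma}[\cite{elk}; see Section 2 of \cite{ga}]\label{absorb}
Two large Busby maps with the same class in $KK^1(Q,J)$ are conjugate by a unitary of $M(J)$.
\end{lemma}

\begin{proof}
By the cited results it suffices that the unitized extensions are purely large: for each $x\notin J$ in the unitized extension algebra, $\overline{xJx^*}$ must contain a stable subalgebra which is full in $J$. Largeness gives $c\in M(J)$ with $c^*xx^*c-1\in J$. Since $J$ is stable, we can multiply $c$ by an isometry to make this difference small, and then arrange $c^*xx^*c=1$. For the isometry $v=(xx^*)^{1/2}c$, the algebra $vJv^*$ is as required.
\end{proof}

\section{Sofic shifts}

\begin{lemma}\label{pair}
If $\Lambda$ is not sofic, there are $y,y'\in Y$ with the same label such that, for every $n\ge0$, the sets $\omega(T^ny)$ and $\omega(T^ny')$ are different but contain the same words of length at most $n$. In particular $y$ and $y'$ are not both eventually periodic.
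\end{lemma}

\begin{proof}
For $\omega\ne\omega'$ let $\ell(\omega,\omega')$ be the least length of a word in their symmetric difference. As $\Omega_\Lambda$ is infinite, $\ell$ is unbounded. If $ax_1\cdots x_m$ is such a shortest word, then $x_1\cdots x_m\in\omega\cap\omega'$ and
\[\ell(x_{n+1}\cdots x_m\omega,\;x_{n+1}\cdots x_m\omega')=n+1,\qquad 0\le n\le m.\]
These are closed conditions, so letting $m\to\infty$ along a subsequence gives $y$ and $y'$. If both were eventually periodic, $\ell(\omega(T^ny),\omega(T^ny'))$ would be bounded.
\end{proof}

For a countable graph $E$, let $\partial E$ be the boundary path space and $\D(E)=C_0(\partial E)$ the diagonal of $C^*(E)$.

\begin{theorem}\label{diag}
The following are equivalent for a subshift $\Lambda$.
\begin{itemize}
\item[a)] $\Lambda$ is sofic.
\item[b)] For some essential graph $E$ there is an isomorphism $\Oo_\Lambda\to C^*(E)$ mapping $\D_\Lambda$ onto $\D(E)$.
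\item[c)] For some countable graph $E$ there is an isomorphism $\Oo_\Lambda\otimes\K\to C^*(E)\otimes\K$ mapping $\D_\Lambda\otimes c_0$ onto $\D(E)\otimes c_0$.
\end{itemize}
\end{theorem}

\begin{proof}
For sofic $\Lambda$ the cover $Y$ is the path space of the left Krieger cover graph, and the isomorphism of \cite{c1} identifies the cylinder sets of this graph with those of $Y$. So a) implies b), and clearly b) implies c).

Assume c). Adding an infinite head to each vertex of $E$ absorbs the factor $(\K,c_0)$. So we may assume that $\Oo_\Lambda\subseteq C^*(E)$, with $Y$ a compact open subset of $\partial E$. Regard $S_a$ as a continuous function on the graph groupoid. Since $S_a$ implements $y\mapsto ay$, we have $r(g)=a\,s(g)$ whenever $S_a(g)\ne0$. Also $\sum_{s(g)=y}|S_a(g)|^2=1$ whenever $ay$ is defined. Hence $y\mapsto ay$ is given locally by basic bisections. By compactness, the maps $y\mapsto ay$, and so also $T$, are described by finitely many \emph{rules}
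\[a(\beta z)=\alpha z,\quad T(\alpha z)=\beta z\qquad\text{for all } z\in Z(r(\alpha))\setminus\textstyle\bigcup_{e\in N}Z(e),\]
where $\alpha,\beta$ are finite paths with the same range and $N$ is a finite set of edges.

Let $\Sigma$ be the finite set of edges occurring in the rules, and let $\hat y$ be the longest initial segment of $y$ with all edges in $\Sigma$. It may be a vertex or an infinite path. Whether a rule applies to $y$, in either direction, depends only on $\hat y$, and so does the corresponding segment of the result. Therefore $\hat y$ determines for which $\mu$ the point $\mu y$ is defined. That is, $\hat y$ determines $\omega(y)$.

Suppose that $\Lambda$ is not sofic. Take $y,y'$ from Lemma \ref{pair} and put $y_n=T^ny$, $y_n'=T^ny'$. Then $\hat y_n\ne\hat y_n'$ for all $n$, while each clopen subset of $Y$ separates $y_n$ from $y'_n$ for only finitely many $n$. Let $l$ exceed the lengths of all paths in the rules. Only finitely many paths of length at most $l$ with edges in $\Sigma$ have cylinders meeting $Y$. It follows that, from some $n_0$ on, $\hat y_n$ and $\hat y'_n$ have a longest common initial segment $\nu_n$ with $l\le|\nu_n|<\infty$.

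Let $n\ge n_0$ and take a rule which computes $Ty_n$. Then $\nu_n=\alpha\delta$ with $|\delta|\ge1$, so the rule applies to the whole of $Z(\nu_n)$, and $\nu_{n+1}=\beta\delta$. Thus $Z(\nu_n)\subseteq Y$, the first letter of the label is constant on $Z(\nu_n)$, and $TZ(\nu_n)=Z(\nu_{n+1})$. So all points of the open set $Z(\nu_{n_0})$ have the same label $x$. By density of $\iota(X_\Lambda)$ this set is $\{\iota(x)\}$. But it contains $y_{n_0}\ne y'_{n_0}$, a contradiction.
\end{proof}

\section{Non-sofic shifts}

\begin{example}\label{ex}
Let $\Theta=\F_2^{\mathbb N}$, and fix $z\in\Theta$ which is not eventually periodic. Then $z$ satisfies no linear recurrence, so
\begin{equation}\label{span}
\text{for each $l$, the initial $l$-blocks of } z,\sigma z,\sigma^2z,\ldots\text{ span }\F_2^l .
\end{equation}
Let $\Xi=\Theta\sqcup\{o\}$. The alphabet $\B$ has twelve letters, which act on $\Xi$ by partial maps:
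\begin{itemize}
\item $a_{ij}$, for $i,j\in\F_2$, fixes $o$, sends $\xi\in\Theta$ to $\sigma\xi+iz$ if $\xi_1=j$, and is undefined elsewhere;
\item $c_1$ and $c_2$ send all of $\Xi$ to $o$;
\item $d_1,\ldots,d_6$ send $o$ to $0\in\Theta$ and are undefined on $\Theta$.
\end{itemize}
Words act with the last letter first. A word without letters $d_i$ fixes $o$. A word which contains some $d_i$ and is defined somewhere is defined at $o$ and constant on its domain. So the set $\Ll$ of words defined at $o$ is closed under taking subwords. Since $c_1\Ll c_1\subseteq\Ll$, it is the language of a subshift $\Gamma_z$.

For $x\in X_{\Gamma_z}$ the sequence $x_1\cdots x_n\cdot o$ is eventually constant. Call its limit $\xi(x)$. Then $\Pi(x)$ is the set of words defined at $\xi(x)$, and $\xi(bx)=b\cdot\xi(x)$. The values $\xi(\mu c_1c_1\cdots)=\mu\cdot o$ are dense in $\Xi$ by \eqref{span}. The word $a_{0j_n}\cdots a_{0j_1}$ is defined at $\xi\in\Theta$ exactly when $\xi$ begins with $j_1\cdots j_n$, so the domains of words separate the points of $\Xi$. Hence $\Omega_{\Gamma_z}=\Xi$, with the given action, and $\Gamma_z$ is not sofic. Since $a_{10}d_1\cdot o=z$, the language $\Ll$ determines $z$.
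\end{example}

\begin{proposition}\label{o8}
$\Oo_{\Gamma_z}$ is equivariantly isomorphic to the Cuntz algebra $\Oo_8$.
\end{proposition}

\begin{proof}
For $f\in C(\Xi,\Z)$ and $\xi\in\Theta$ we have
\[\lambda f(o)=6f(o)+6f(0),\qquad \lambda f(\xi)=2f(o)+f(\sigma\xi)+f(\sigma\xi+z).\]
So on $\Theta$ the function $\lambda^nf$ differs by a constant from
\[\xi\mapsto\sum_{i\in\F_2^n}f\Bigl(\sigma^n\xi+\sum_{k=1}^ni_k\sigma^{k-1}z\Bigr),\]
which by \eqref{span} is constant for large $n$. Let $h$ be $3$ at $o$ and $1$ on $\Theta$. If $f$ is constant on $\Theta$, then $\lambda f=2(f(o)+f(0))h$. In particular
\begin{equation}\label{eig}
\lambda1=4h,\qquad\lambda h=8h.
\end{equation}
By Proposition \ref{facts} b), the fixed point algebra is the UHF algebra $M_{2^\infty}$, and the range of the isometry $S_{c_1}$ has trace $1/8$.

The fixed point algebra and $S_{c_1}$ generate $\Oo_{\Gamma_z}$. Dilating $\operatorname{Ad}S_{c_1}$ as in \cite{cu1}, we get
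\[\Oo_{\Gamma_z}\cong p\bigl((M_{2^\infty}\otimes\K)\rtimes_\alpha\Z\bigr)p,\qquad p=1\otimes e_{11},\]
where $\alpha$ scales the trace by $1/8$ and the gauge action is the dual action. The algebra $\Oo_8$ has a description of the same form. Evans and Kishimoto \cite{evk} proved that two automorphisms of $M_{2^\infty}\otimes\K$ which scale the trace by the same factor $\ne1$ are outer conjugate. So the two crossed products are equivariantly isomorphic.

The image of $p$ has trace $2^m$ for some $m\in\Z$, since every order automorphism of $\Z[1/2]$ is multiplication by a power of $2$. After conjugating by a power of the implementing unitary we may assume $m\ge0$. Then $\Oo_{\Gamma_z}\cong M_{2^m}(\Oo_8)$ equivariantly. Finally $M_2(\Oo_8)\cong\Oo_8$ equivariantly, because the eight elements $e_{i1}\otimes s_{2j-1}+e_{i2}\otimes s_{2j}$, with $1\le i\le2$ and $1\le j\le4$, are Cuntz isometries which generate $M_2(\Oo_8)$.
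\end{proof}

The next lemma makes room for this example in a graph. Its proof uses out-splitting \cite{bp} and a variant of the balanced in-splitting of \cite{er}.

\begin{lemma}\label{parallel}
If $A$ has spectral radius greater than $1$, then $\Oo_A$ is equivariantly isomorphic to $C^*(F)$ for an essential graph $F$ which has distinct edges $e_0,\ldots,e_8$ from a vertex $w$ to a vertex $v$, and a path $\rho$ from $v$ to $w$ containing none of them.
\end{lemma}

\begin{proof}
Write $\Oo_A=C^*(E)$. Suppose $\mathcal Z$ is a finite clopen partition of the infinite path space, refining the partition by initial vertex, such that each nonempty set $eZ$ with $e\in E^1$, $Z\in\mathcal Z$ lies in one member of $\mathcal Z$. Let $E_{\mathcal Z}$ have vertex set $\mathcal Z$ and an edge $(e,Z)$ from that member to $Z$. This graph is essential, and the elements $1_Z$ and $s_e1_Z$ form a generating Cuntz-Krieger $E_{\mathcal Z}$-family. So $C^*(E_{\mathcal Z})\cong C^*(E)$ equivariantly.

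Some strongly connected component of $E$ has more edges than vertices, so some vertex has first-return loops $a,b$ with different last edges. Pass to the graph given by the cylinders of length $2|a|$. There the vertex $aa$ receives at least two edges, and the paths $aa\,b^{1+j}ab^{9-j}\,aa$, $0\le j\le8$, define first-return loops at it. We may therefore assume that a vertex of $E$ has distinct first-return loops $\mu_0e,\ldots,\mu_8e$ of equal length, and receives an edge $e'\ne e$.

No nonempty terminal segment of one of these loops is a proper initial segment of another such segment. So their cylinders are disjoint. Together with the nonempty remainders of the vertex cylinders they form a partition $\mathcal Z$ as above. In $E_{\mathcal Z}$ put $w=Z(e)$, $v_j=Z(\mu_je)$ and $e_j=(e,v_j)$, an edge from $w$ to $v_j$. Exactly one path $\rho_j$ of length $|\mu_j|$ starts at $v_j$. It ends at $w$ and contains no $e_i$.

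Form $F$ by moving the range of every $e_j$ to $v=v_0$, and put $\rho=\rho_0$. Since $v_j$ still receives $(e',v_j)$, the graph $F$ is essential. Replacing each $s_{e_j}$ by $s_{e_j}s_{\rho_j}s_{\rho_0}^*$ gives a Cuntz-Krieger $F$-family with edges of degree one. It generates $C^*(E_{\mathcal Z})$ because the $s_{\rho_j}$ are unchanged. The gauge-invariant uniqueness theorem finishes the proof.
\end{proof}

\begin{theorem}\label{dich}
Let $\Oo_A$ be a Cuntz-Krieger algebra.
\begin{itemize}
\item[a)] If $A$ has spectral radius $1$, then every subshift $\Lambda$ with $\Oo_\Lambda\otimes\K\cong\Oo_A\otimes\K$ is sofic.
\item[b)] Otherwise there are continuum many pairwise non-conjugate non-sofic shifts $\Lambda$ with $\Oo_\Lambda$ equivariantly isomorphic to $\Oo_A$.
\end{itemize}
\end{theorem}

\begin{proof}
a) The cycles of the graph of $A$ are disjoint. So $\Oo_A$ has a finite composition series of ideals generated by projections, with factors stably isomorphic to $C(\T)$. Hence $Y$ is a finite union of locally closed invariant sets $W$ with $\Oo(W)\otimes\K\cong C(\T)\otimes\K$. This algebra is not simple, and all its nonzero projections are full. So each $W$ is a layer, and it is periodic by Lemma \ref{layer} and Proposition \ref{facts} e). Lemma \ref{pair} shows that $\Lambda$ is sofic.

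b) Take $F$ from Lemma \ref{parallel} and $\Ll$ from Example \ref{ex}. Replace $e_1,\ldots,e_8$ by twelve edges from $w$ to $v$, named by the letters of $\B$, and call the remaining edges \emph{old}. Let $\B_0$ consist of the four letters $a_{ij}$ and $d_1,\ldots,d_4$. Let $X$ be the set of right-infinite paths in the new graph such that
\begin{itemize}
\item $b_1\rho b_2\cdots\rho b_n$, with $b_i\in\B$, occurs only if $b_1\cdots b_n\in\Ll$;
\item every letter of $\B\setminus\B_0$ is followed by $\rho$ and then by a letter of $\B$.
\end{itemize}
An old edge $f$ can be put in front of any $x\in X$ starting at $r(f)$. As $e_0$ is old, every vertex emits and receives an old edge. So $X=X_\Lambda$ for a subshift $\Lambda$. The projection $P_u\in\Oo_\Lambda$ onto the paths starting at a vertex $u$ is nonzero, and $S_f^*S_f=P_{r(f)}$ for old $f$.

If $x\in X$ starts at $v$, its \emph{run} is the longest finite or infinite word $b_1b_2\cdots$ such that $x$ begins with $\rho b_1\rho b_2\cdots$. If the run is empty, then $\rho bx\in X$ exactly when $b\in\B_0$. Otherwise define $\xi(x)$ by applying the run to $o$, taking the limit of Example \ref{ex} if the run is infinite. Then $\rho bx\in X$ exactly when $b\cdot\xi(x)$ is defined, and $\xi(\rho bx)=b\cdot\xi(x)$. Every point of $X_{\Gamma_z}$ is a run. So $\Lambda$ has infinitely many pasts, and it determines $\Ll$ and hence $z$. A conjugacy class contains only countably many subshifts over a given alphabet, so it remains to prove that $\Oo_\Lambda\cong C^*(F)$ equivariantly.

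Put $R_b=S_\rho S_b$, which has degree $k=|\rho|+1$, and
\[B=C^*(P_v,\,R_b\mid b\in\B),\qquad q=P_v-\sum_bR_bR_b^*.\]
Then $q$ is the projection onto the paths with empty run, and $q\ne0$ because of $e_0$. Let $L$ consist of the empty word and the words of $\Ll$ which end in $\B_0$. The elements $R_\mu qR_\nu^*$, with $\mu,\nu\in L$, are matrix units spanning an ideal $I\cong\K(\ell^2(L))$ of $B$. Let $H_n\subseteq\ell^2(L)$ be spanned by the words of length $n$. Then $\dim H_0=1$, and for $n\ge1$, by \eqref{eig},
\[\dim H_n=4(\lambda^{n-1}1)(o)+4(\lambda^{n-1}1)(0)=8^n.\]

For $f\in C(\Xi)$ let $\psi(f)$ be multiplication by $f(\xi(x))$ on the range of $P_v-q$. The projections $(P_v-q)R_\mu^*R_\mu$ generate $\psi(C(\Xi))$, so this algebra lies in $B$. Modulo $I$, the map $\psi$ and the $R_b$ satisfy the relations of Proposition \ref{facts} a). This gives a surjection $\Oo_{\Gamma_z}\to B/I$. By Proposition \ref{o8} there are $t_1,\ldots,t_8\in B$ of degree $k$ whose images are Cuntz isometries generating $B/I$.

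In the representation of $B$ on $\ell^2(L)$, the row $(t_1,\ldots,t_8)$ restricts to maps $V_n:H_n^{\oplus8}\to H_{n+1}$. Since $t_i^*t_j-\delta_{ij}P_v\in I$, we have $\|V_n^*V_n-1\|\to0$. The dimensions agree, so there are unitaries $V'_n$ with $\|V_n-V'_n\|\to0$. An element of $B$ is determined by its images on $\ell^2(L)$ and in $B/I$. So after changing the $t_j$ by elements of $I$ of degree $k$, we have
\[t_i^*t_j=\delta_{ij}P_v,\qquad\sum_jt_jt_j^*=P_v-q.\]
The algebra $C^*(t_1,\ldots,t_8)$ contains the projection $q$ onto $H_0$, and $H_0$ is cyclic for it. So it contains $I$ and equals $B$.

Put $s_{e_j}=S_\rho^*t_j$ for $1\le j\le8$, and $s_f=S_f$ for old $f$. These elements have degree one. Since $P_v-q\le S_\rho S_\rho^*$,
\[s_{e_i}^*s_{e_j}=\delta_{ij}P_v,\qquad\sum_{j=1}^8s_{e_j}s_{e_j}^*=\sum_{b\in\B}S_bS_b^*,\qquad t_j=S_\rho s_{e_j}.\]
With the $P_u$ they therefore form a Cuntz-Krieger $F$-family. The algebra it generates contains $B$, hence every $S_b=S_\rho^*R_b$, and so equals $\Oo_\Lambda$. By the gauge-invariant uniqueness theorem, $\Oo_\Lambda\cong C^*(F)$ equivariantly.
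\end{proof}

\section{The isomorphism}

\begin{definition}
A locally closed invariant set $W\subseteq Y$ has \emph{index zero} if the kernel and cokernel of $1-T_*$ on $C_c(W,\Z)$ are finitely generated and have the same rank.
\end{definition}

For compact $W$, the next lemma also follows from the description of simple quotients by Carlsen and Thomsen \cite{ct}.

\begin{lemma}\label{pi}
If a layer $W$ has index zero and is not periodic, then $\Oo(W)$ is simple and purely infinite.
\end{lemma}

\begin{proof}
All functions below belong to $C_c(W,\Z)$. We first show that no nonzero $h\ge0$ satisfies $T_*h\le h$. Such an $h$ would satisfy $h\circ T\ge h$, so $T$ would map its support $U$ into itself. Let $M\subseteq U$ be a minimal nonempty closed set with $TM\subseteq M$. Then $TM=M$ and $h$ is constant on $M$. Since $T_*h\le h$, each point of $M$ has exactly one preimage in $U$, and this lies in $M$. So the orbit of a point of $M$ meets $U$ only in $M$, and density gives $M=U$. Thus $T|_U$ is a minimal homeomorphism, and $C(U)\rtimes\Z$ is a full corner of $\Oo(W)$. Its $K_1$-group is $\Z$. As $W$ is not periodic, $U$ is infinite, so an invariant probability measure maps $K_0$ onto a dense subgroup of $\mathbb R$. This is impossible for a finitely generated group of rank one.

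Either $1-T_*$ has nonzero kernel or it has finite cokernel. In both cases there is $f\ne0$ with $T_*f\ge f$. Its positive part $g=f_+$ satisfies $T_*g\ge g$. Equality would give $T_*f_-\le f_-$ as well, and then $f_+=f_-=0$ by the first paragraph. So $T_*g\ne g$.

Let $f'\ge0$ be nonzero. By compactness and density of orbits, there is $m$ such that $T^m(\operatorname{supp}g)$ is covered by finitely many sets $T^j(\operatorname{supp}f')$. Since $g\le T_*^mg$, there are $N$ and $k$ with
\begin{equation}\label{cover}
g\le N\sum_{j=0}^{k-1}T_*^jf'.
\end{equation}
For $f'=T_*g-g$ this gives $T_*^kg\ge(1+1/N)g$. So every multiple of $g$ lies below some $T_*^ng$.

Now take $f'=1_O$ with $O$ compact, open and nonempty, and take $N,k$ as in \eqref{cover}. Choose $n$ with $T_*^ng\ge Nk^2g$. Then $k^2g\le\sum_{j<k}T_*^{n+j}1_O$. Selecting a largest summand at each point, we can write $g=\sum_{j<k}g_j$ with $0\le kg_j\le T_*^{n+j}1_O$. Hence
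\[\sum_{j<k}T_*^{k-j}g_j\le T_*^{n+k}1_O.\]
A nonnegative function $\sum_i1_{O_i}$ determines the equivalence class of the projection $\bigoplus_i1_{O_i}$ in $\Oo(W)\otimes\K$, and $T_*$ does not change this class. So the projection of $g$ is infinite and is equivalent to a subprojection of $1_O$. Lemma \ref{layer} and Proposition \ref{facts} e) complete the proof.
\end{proof}

\begin{lemma}\label{full}
Let $J=C^*(E)\otimes\K$ with $E$ essential.
\begin{itemize}
\item[a)] If $P\in M(J)$ is a strictly convergent sum of infinitely many orthogonal full projections of $J$, then $1\precsim P$.
\item[b)] Let $\eta\in K_0(J)$. Suppose that the image of $\eta$ in $K_0(J/J')$ is the class of a nonzero projection whenever $J'$ is maximal among the proper ideals generated by projections. Then $\eta$ is the class of a full projection.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C_1,\ldots,C_m$ be the strongly connected components of $E$ which receive no edge from outside. Each contains a cycle, and every vertex can be reached from one of them. A direct sum of vertex projections is full exactly when it involves a vertex of each $C_i$.

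a) It follows that $p_u\precsim q$ for every vertex $u$ and every full projection $q$. Group the summands of $P$ in blocks of size $|E^0|$. Then $1\otimes e_{nn}$ is equivalent to a subprojection of the $n$th block, and the implementing partial isometries sum strictly to an isometry.

b) The algebras $C^*(C_i)\otimes\K$ are among the quotients $J/J'$. So $\eta=[q]+[f']-[f]$, where $q$ is a full direct sum of vertex projections, and $f,f'$ are direct sums of projections $p_w$ with $w\notin\bigcup_iC_i$. For such a $w$ there is a path $\mu$ to $w$ from a vertex $u\in\bigcup_iC_i$ involved in $q$. If $\nu$ is a loop at $u$ longer than $\mu$, then $s_\nu s_\nu^*+s_\mu s_\mu^*\le p_u$. Hence $q\oplus p_w\precsim q$. By iteration $q$ is equivalent to $q\oplus f\oplus q'$ for some $q'$, and $\eta=[q\oplus q'\oplus f']$.
\end{proof}

For the next two propositions, assume that $Y$ has finitely many open invariant sets, all of index zero. Then there are finitely many layers, every open invariant set is a disjoint union of layers, and by the snake lemma every layer has index zero.

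Fix a layer $W$. Let $V'$ be the smallest open invariant set containing $W$, and put $V_0=V'\setminus W$, which is open. By minimality of $V'$,
\begin{equation}\label{acc}
\text{every open set which meets $W$ meets every orbit in $V_0$.}
\end{equation}
Choose $y_0\in W$ and a compact open neighbourhood $U\subseteq V'$ of $y_0$. If $W$ is periodic, choose them so that $y_0$ is periodic, $U\cap W=\{y_0\}$, and $U$ contains no periodic point of another periodic layer. Put
\[Q=1_{U\cap W}\,\Oo(W)\,1_{U\cap W}.\]
We can identify $Q$ with $C^*(H)$ for a strongly connected essential graph $H$. In the periodic case $Q=C(\T)$ and $H$ is a single loop. Otherwise, by Lemma \ref{pi} and Proposition \ref{facts} d), $Q$ is a unital UCT Kirchberg algebra with $K_0$ finitely generated and $K_1$ free of the same rank. Every such algebra is a simple Cuntz-Krieger algebra \cite{ro,ph}, and then the adjacency matrix $A_H$ has spectral radius greater than $1$.

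Assume also that $V_0\ne\emptyset$ and that $J=\Oo(V_0)\otimes\K$ is stably isomorphic to a Cuntz-Krieger algebra. We write $x$ for $x\otimes e_{11}$, and let $\tau$ be the Busby map of
\[0\to J\to D\to Q\to0,\qquad D=J+1_U\Oo(V')1_U.\]

In the periodic case, let $m$ be the least period of $y_0$, and let $\kappa(y)=\mu y$ be the local inverse of $T^m$ fixing $y_0$. Restrict $\kappa$ to a compact open neighbourhood $U'$ of $y_0$ with $U'\cup\kappa U'\subseteq U$. The partial isometry $u=S_\mu1_{U'}$ lifts the generating unitary of $Q$.

\begin{proposition}\label{large}
The Busby map $\tau$ is large.
\end{proposition}

\begin{proof}
We have $1\precsim1\otimes(1-e_{11})\le1-1_U$ in $M(J)$, which deals with $1-\tau(1)$.

By \eqref{acc}, every neighbourhood of $y_0$ meets each orbit in $V_0$ in an infinite set, and so contains a non-periodic point of that orbit. Take one such point in each layer of $V_0$, and take small neighbourhoods of these points. Doing this repeatedly, closer and closer to $y_0$, we get disjoint compact open sets $O_n\subseteq U\cap V_0$ which converge to $y_0$ and for which $1_{O_n}$ is full in $J$. The sum $P=\sum_n1_{O_n}$ converges strictly, and $1\precsim P\le1_U$ by Lemma \ref{full} a). If $Q$ is simple and purely infinite we are done, since every nonzero $a\ge0$ in $Q$ satisfies $c^*ac=1$ for some $c$.

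Let $W$ be periodic. As the chosen points are not periodic, we can arrange that the sets $\kappa^jO_n$, for $n\ge1$ and $0\le j\le n+1$, are defined, are mutually disjoint, and converge to $y_0$ as $n\to\infty$. For $\zeta\in\T$ put
\[c_n=\frac1{\sqrt n}\sum_{j=1}^n\zeta^{-j}u^j1_{O_n},\qquad c=\sum_nc_n\in M(J).\]
Then $c^*c=P$ and $1_Uc=c$. The elements $uc_n-\zeta c_n$ of $J$ have orthogonal supports, orthogonal ranges and norm at most $2/\sqrt n$. So $uc-\zeta c\in J$. Hence $c^*\tau(a)c=a(\zeta)P$ modulo $J$ for all $a\in C(\T)$. For nonzero $a\ge0$, choose $\zeta$ with $a(\zeta)>0$.
\end{proof}

\begin{proposition}\label{fock}
The generators of $Q=C^*(H)$ lift to orthogonal projections $P_v\in D$ and partial isometries $t_f\in D$ with the following properties.
\begin{itemize}
\item[a)] $t_f^*t_f=P_{r(f)}$, and $d_v=P_v-\sum_{s(f)=v}t_ft_f^*$ is a projection in $J$.
\item[b)] $\sum_\mu t_\mu d_{r(\mu)}t_\mu^*=\sum_vP_v$ strictly in $M(J)$, where $\mu$ runs over all finite paths of $H$, including the vertices.
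\end{itemize}
\end{proposition}

\begin{proof}
The Toeplitz algebra of $H$ is an extension of $Q$ by $\bigoplus_{v\in H^0}\K$, and the inclusion of its vertex projections is a $KK$-equivalence \cite{pim}. This gives an exact sequence, going back to Cuntz \cite{cu2},
\[K_0(J)^{H^0}\xrightarrow{\,1-A_H\,}K_0(J)^{H^0}\xrightarrow{\ \partial\ }KK^1(Q,J)\longrightarrow K_1(J)^{H^0}.\]
Here $\partial$ pushes the Toeplitz extension forward, and the last map evaluates the exponential map on the vertex projections. The exponential map of $\tau$ vanishes, because $K_0(\Oo(V'))\to K_0(\Oo(W))$ is onto by Proposition \ref{facts} d). So $[\tau]=\partial\eta$ for some $\eta=(\eta_v)$.

We claim that we can take $\eta_v=[q_v]$ with full projections $q_v\in J$. If $W$ is not periodic, we argue as in \cite{be}. The range of $1-A_H$ on $\Z^{H^0}$ contains a strictly positive vector. So, without changing $\partial\eta$, we can add arbitrarily large multiples of the class of a full projection to all the $\eta_v$, and the claim follows.

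If $W$ is periodic, comparison of index maps gives
\[\eta=[1_U-uu^*]-[1_U-u^*u]=[1_{U'\setminus\kappa U'}]-[1_{\kappa U'\setminus U'}].\]
We apply Lemma \ref{full} b). The quotients to be considered are $\Oo(W')\otimes\K$, where $W'$ is a layer which is closed in $V_0$. If $W'$ is not periodic, every class in $K_0$ is that of a nonzero projection, by Lemma \ref{pi}. If $W'$ is periodic, then $K_0(\Oo(W'))=\Z$ and the image of $\eta$ is
\begin{equation}\label{index}
|W'\cap(U'\setminus\kappa U')|-|W'\cap(\kappa U'\setminus U')|.
\end{equation}
Both sets are compact and discrete, hence finite. Every point of $W'$ is eventually periodic, and $U$ contains no periodic point of $W'$. So $\kappa^{-1}$ can be applied only finitely many times to a point of $W'$. Hence $W'\cap(U'\cup\kappa U')$ is a disjoint union of chains $y,\kappa y,\kappa^2y,\ldots$, one for each $y$ in the first set in \eqref{index}. The finite chains end exactly at the points of the second set. Thus \eqref{index} is the number of infinite chains. It is positive, since $W'\cap U'$ is infinite by \eqref{acc}. This proves the claim.

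Choose isometries in $M(J)$ whose range projections sum strictly to $1$, namely one isometry $x_\mu$ for each finite path $\mu$ of $H$ and one more. Put
\[P_v=\sum_{s(\mu)=v}x_\mu q_{r(\mu)}x_\mu^*,\qquad t_f=\sum_{s(\mu)=r(f)}x_{f\mu}q_{r(\mu)}x_\mu^*.\]
These multipliers satisfy a) and b), with $d_v=x_vq_vx_v^*$. They define a Busby map $\tau':Q\to M(J)/J$ of class $\partial\eta$.

The map $\tau'$ is large. The extra isometry deals with $1-\tau'(1)$. For a fixed $v$, the projection $P'=\sum_{r(\mu)=v}x_\mu q_vx_\mu^*$ commutes with the family, and $1\precsim P'$ by Lemma \ref{full} a). The compression of $\tau'$ by $P'$ is an embedding of $Q$ in the Calkin algebra of $\ell^2(\{\mu\mid r(\mu)=v\})$, followed by a $*$-homomorphism which sends $1$ to the image of $P'$. As the Calkin algebra is simple and purely infinite, $\tau'$ is large.

By Lemma \ref{absorb} and Proposition \ref{large}, we may conjugate the family by a unitary so that $\tau'=\tau$. Since $\tau$ is injective, $D$ is the preimage of $\tau(Q)$ in $M(J)$. So the family lies in $D$.
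\end{proof}

\begin{theorem}\label{main}
Let $\Lambda$ be any subshift. Then $\Oo_\Lambda$ is isomorphic to a Cuntz-Krieger algebra if and only if the cover $Y$ has only finitely many open invariant subsets and each of them has index zero.
\end{theorem}

\begin{proof}
If $\Oo_\Lambda\cong\Oo_A$, then the $\Oo(V)\otimes\K$ correspond to the ideals of $\Oo_A\otimes\K$ generated by projections. These are finite in number, and their $K$-groups are the cokernels and kernels of square integer matrices. So the condition is necessary, by Proposition \ref{facts} d).

Conversely, assume the condition. We show by induction over the open invariant sets that $\Oo(V^+)$ is stably isomorphic to a Cuntz-Krieger algebra for each nonempty such set $V^+$. Let $V$ be a maximal proper open invariant subset of $V^+$. Then $W=V^+\setminus V$ is a layer, and we use the notation above, so that $V_0=V'\cap V$. If $V_0=\emptyset$, then $\Oo(V^+)=\Oo(V)\oplus\Oo(W)$ and $C^*(H)$ is a full corner of $\Oo(W)$, so we are done.

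Otherwise Proposition \ref{fock} applies, by the induction hypothesis. Put
\[B=\Oo(V^+)\otimes\K,\qquad I=\Oo(V)\otimes\K,\qquad P=\sum_vP_v.\]
Again by induction, $I$ has a full projection $p$ with $pIp=C^*(E)$ for an essential graph $E$. We regard the $P_v$, the $t_f$ and $C^*(E)$ as lying in the full corner
\[C=(P\oplus p)M_2(B)(P\oplus p).\]
Each $d_v$ is equivalent to a finite direct sum of vertex projections of $E$. So there are partial isometries $w_{vj}\in C$ and vertices $u(v,j)\in E^0$ with
\[d_v=\sum_jw_{vj}w_{vj}^*,\qquad w_{vj}^*w_{vj}=p_{u(v,j)}.\]
Let $F$ be the essential graph obtained from $H\sqcup E$ by adding an edge from $v$ to $u(v,j)$ for each pair $(v,j)$. The elements $P_v$, $t_f$, $w_{vj}$ and the generators of $C^*(E)$ form a Cuntz-Krieger $F$-family. Let $\phi:C^*(F)\to C$ be the resulting $*$-homomorphism.

Let $I_E$ be the ideal of $C^*(F)$ generated by the vertices of $E$. Then $\phi$ is injective on $I_E$, because it is the identity on the full corner $C^*(E)$ of $I_E$. Since $PI\subseteq J$, the sum in Proposition \ref{fock} b) also converges strictly in $M(I)$. So the range projections of the elements
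\[x\in\{p\}\cup\{t_\mu w_{r(\mu)j}\}\subseteq\phi(I_E)\]
sum strictly to $P\oplus p$. Hence $C\cap M_2(I)$ is the closed span of the sets $x(pIp)x'^*$ with $x,x'$ in this list, and it equals $\phi(I_E)$. The induced map from $C^*(F)/I_E=C^*(H)$ to $C/(C\cap M_2(I))=Q$ is the identity. Thus $\phi$ is an isomorphism, and $\Oo(V^+)$ is stably isomorphic to $C^*(F)$. This completes the induction.

Taking $V^+=Y$, we see that $\Oo_\Lambda$ is stably isomorphic to a Cuntz-Krieger algebra. By \cite[Theorem 4.8]{ar}, a unital $C^*$-algebra with this property is itself a Cuntz-Krieger algebra.
\end{proof}

\end{document}
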